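# Dirac Cones beyond Tight Binding and a Stable Dirac-Point Condensate in a Honeycomb Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a Bose-Einstein condensate in a honeycomb lattice within mean-field theory. For the $\mathbf k=0$ condensate we use the continuum Gross-Pitaevskii equation and prove that the lowest Bogoliubov doublet at $\mathbf K$ has nonzero Dirac velocity at every lattice depth and every repulsive interaction. In the three-beam lattice it forms a two-band Dirac cone at all but finitely many depths. For condensates at $\mathbf k=\mathbf K$ we solve the linear stability problem of the tight-binding model completely. Such a condensate is stable if and only if it occupies one sublattice and its interaction energy is at least four times the largest hopping amplitude. At strong interaction it is also nonlinearly stable for exponentially long times, uniformly in the system size, provided the next-nearest-neighbor hopping stays below an explicit limit.

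---

Conical band crossings govern electrons in graphene [1], light in photonic lattices [2] and fermionic atoms in optical lattices [3]. For condensed bosons, Yan, Yang and Wan [4] showed in the tight-binding model that the Bogoliubov spectrum of the $\mathbf k=0$ condensate keeps its Dirac points. A general construction of bosonic Dirac Hamiltonians followed in Ref. [5]. Beyond tight binding, Fefferman and Weinstein [6] established Dirac points for the linear Schrödinger operator outside a countable closed set of depths (see also Ref. [7]). We know of no corresponding theorem for an interacting condensate.

For atoms condensed at the Dirac point itself, weak interactions already deform the dynamics [8] and the nonlinear bands [9,10]. Long-wavelength stability equations and loading schemes were developed in Refs. [11,12]. Ref. [4] found the condensate with equal sublattice densities to be unstable at any interaction strength, and identified this as an obstacle to observing Dirac physics with bosons.

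Here we advance both problems. For the $\mathbf k=0$ condensate we remove the tight-binding approximation and allow any repulsive interaction (Theorem 1). For the $\mathbf K$ condensate we show that the obstacle disappears above an exact threshold (Theorem 2). We then include next-nearest-neighbor (NNN) hopping and control the full nonlinear evolution (Theorem 3).

*Model*—With $\hbar=2m=1$ and unit bond length, the condensate obeys
$$i\partial_t\Psi=(-\nabla^2+V+g|\Psi|^2)\Psi,\qquad g\ge0. \tag{1}$$
We write positions as complex numbers and put $\zeta=e^{i\pi/3}$ and $\tau=\zeta^2$. The point $m+n\zeta$ is an A site, a B site or a hexagon center O according as $m-n\equiv0,1,2\pmod 3$. The A sites form the Bravais lattice $\Lambda$, with cell area $3\sqrt3/2$. We take $\mathbf K=(0,\kappa)$ with $\kappa=4\pi/(3\sqrt3)$, so that the translations by $1+\zeta$ and by $3$ have Bloch phases $\tau$ and $1$.

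A *honeycomb potential* is a smooth, real, $\Lambda$-periodic function invariant under $x\to\tau x$, $x\to\bar x$ and $x\to1-\bar x$. The isotropic three-beam lattice of Ref. [4] is the case
$$V=V_0W,\qquad W=3+2\sum_{j=1}^3\cos[\mathbf G_j\cdot(\mathbf x-\mathbf x_O)],\qquad V_0>0, \tag{2}$$
where the $\mathbf G_j$ are shortest reciprocal vectors with zero sum. The function $W\ge0$ vanishes only at the A and B sites, where it has nondegenerate minima.

For the $\mathbf K$ condensate we use, as in Ref. [4], the discrete nonlinear Schrödinger equation
$$i\partial_t\psi_i=-\sum_jt_{ij}\psi_j+U|\psi_i|^2\psi_i,\qquad U>0. \tag{3}$$
The nearest-neighbor amplitudes $t_1,t_2,t_3>0$ obey the strict triangle inequalities. The choice $(1,1,\beta)$ with $0<\beta<2$ is that of Ref. [4].

*Condensate at $\mathbf k=0$*—Let $\psi>0$ be the periodic ground state of Eq. (1) with unit mean density, and let $\mu$ be its chemical potential. It is unique, because the energy is strictly convex in $\psi^2$, so it has the symmetries of $V$. The Bogoliubov equations for $\Phi=(f,h)^T$ are
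$$L_-f=\omega h,\qquad L_+h=\omega f, \tag{4}$$
with $L_-=-\nabla^2+V+g\psi^2-\mu$ and $L_+=L_-+2g\psi^2$. Since $L_-\psi=0$,
$$\langle f,L_-f\rangle=\int\psi^2|\nabla(f/\psi)|^2. \tag{5}$$
Hence $\mathcal L=\mathrm{diag}(L_-,L_+)$ is positive definite at nonzero quasimomentum. The numbers $1/\omega$ are the eigenvalues of the compact self-adjoint operator $\mathcal L^{-1/2}\sigma_x\mathcal L^{-1/2}$, so ordinary perturbation theory applies. The lowest positive frequency in any symmetry sector is
$$\omega=\min_{f,h}\frac{\langle f,L_-f\rangle+\langle h,L_+h\rangle}{2|\langle f,h\rangle|}. \tag{6}$$

Following Ref. [6], we split the Bloch functions at $\mathbf K$ into sectors A, B and O, in which $f(\tau x)$ equals $f(x)$, $\tau f(x)$ and $\bar\tau f(x)$ respectively. Each sector consists of the functions invariant under $2\pi/3$ rotations about the points of that name. Let $\omega_D$ be the lowest positive frequency in sector A.

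**Theorem 1.** *Let $V$ be any honeycomb potential and let $g\ge0$.*

*(a) The frequency $\omega_D$ occurs exactly once in each of the sectors A and B. The velocity $v$ of this doublet, given by Eq. (10), is strictly positive.*

*(b) If $\omega_D$ is not a frequency of sector O, exactly two bands meet there, and*
$$\omega_\pm(\mathbf K+\mathbf q)=\omega_D\pm v|\mathbf q|+O(q^2). \tag{7}$$
*Otherwise more bands meet, and the outer two leave $\omega_D$ in opposite directions with slopes at least $v$.*

*(c) For the lattice (2) and each fixed $g$, Eq. (7) holds for all but finitely many $V_0>0$. For small and for large $V_0$ the cone joins the two lowest bands.*

*Proof.* We reduce sector A to a problem with a positive ground state, by the reflection method that goes back to Lamé. Let $\Delta$ be the triangle with vertices $0,3,3\zeta$. Its sides lie on mirror lines of $V$, and its center $1+\zeta$ is an A site.

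With Dirichlet conditions on $\Delta$, both $L_\pm$ are positive definite by Eq. (5), so their Green functions are strictly positive. Apply the Perron-Frobenius (Jentzsch) theorem to $L_-^{-1}L_+^{-1}$. It shows that the lowest Dirichlet frequency of Eq. (4) is simple, and that its mode $Q$ has two positive components. By simplicity, $Q$ is invariant under the $2\pi/3$ rotation about the center.

Extend $Q$ to the plane by odd reflections. The result is a smooth solution of Eq. (4), invariant under the $2\pi/3$ rotations about $0$ and $1+\zeta$. It is therefore periodic under $3\mathbb Z+3\zeta\mathbb Z$, a sublattice of index three in $\Lambda$. Consequently
$$Q=Q_0+Q_{\mathbf K}+Q_{-\mathbf K},$$
where each term solves Eq. (4), has the indicated quasimomentum, and is invariant under $x\to\tau x$.

The term $Q_0$ is $\Lambda$-periodic and odd under $x\to\bar x$, so it vanishes on $\partial\Delta$ and at the center of $\Delta$. Simplicity and positivity of $Q$ force $Q_0=0$. Thus $\Phi=2iQ_{\mathbf K}$ is a mode of sector A with
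$$\operatorname{Im}\Phi=Q,\qquad \Phi(\bar x)=\overline{\Phi(x)}. \tag{8}$$

Conversely, the antiunitary involution $\Phi(x)\to\overline{\Phi(\bar x)}$ preserves sector A. Every eigenspace in that sector therefore has a basis obeying the second relation in Eq. (8). The imaginary part of such a mode is a Dirichlet mode on $\Delta$. It is nonzero, because a real function cannot have quasimomentum $\mathbf K$. Hence $\omega_D$ is the lowest Dirichlet frequency and is simple in sector A. The mirror $x\to1-\bar x$ exchanges sectors A and B and supplies the partner $\Phi'(x)=\Phi(1-\bar x)$.

We next compute the velocity. Write $\Phi=P+iQ$ and $\Phi'=P'+iQ'$. For real $s$, the Bloch condition gives $Q(s+1+\zeta)=(\sqrt3/2)P(s)$. Both components of $P(s)$ are therefore positive for $0\le s<1$. By Hopf's boundary lemma, both components of $\partial_yQ(s)$ are positive for $0<s<3$.

Consider the periodic current
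$$\mathbf j=-i\left(\Phi^\dagger\nabla\Phi'-(\nabla\Phi)^\dagger\Phi'\right).$$
It is divergence free, because Eq. (4) has the form $\nabla^2\Phi=M(x)\Phi$ with $M$ real and symmetric. Rotating a segment by $2\pi/3$ about any A, B or O point multiplies the flux through it by $\tau$.

Let $F_l$ be the upward flux through $[l-1,l]$, for $l=1,2,3$. On the real axis $j_y=P\cdot\partial_yQ'+P'\cdot\partial_yQ$, so the $F_l$ are real. The net flux into the triangle $(0,1,\zeta)$ vanishes, which reads
$$F_1+\tau F_2+\tau^2F_3=0.$$
Real numbers obeying this relation are equal, so
$$F_1=F_2=F_3=2\int_0^1P(1-s)\cdot\partial_yQ(s)\,ds>0. \tag{9}$$
The flux through a horizontal period does not depend on its height. The cell average of $j_y$ is therefore $F_1$.

The first-order frequency shifts at $\mathbf K+\mathbf q$ are the eigenvalues of the matrix of $-2i\mathbf q\cdot\nabla$ between the degenerate modes, normalized with $\sigma_x$. By rotation symmetry the diagonal entries vanish, and $\int_{\rm cell}\mathbf j$ is proportional to $(\pm i,1)$. The off-diagonal entry thus has modulus $v|\mathbf q|$, where
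$$v=\frac{3\sqrt3}{\langle\Phi,\sigma_x\Phi\rangle}\int_0^1P(1-s)\cdot\partial_yQ(s)\,ds>0. \tag{10}$$
The denominator equals $\langle\Phi,\mathcal L\Phi\rangle/\omega_D$ and is positive. This proves (a) and Eq. (7). If modes of sector O share the frequency, the Hermitian first-order matrix contains this $2\times2$ block, and eigenvalue interlacing gives the rest of (b).

For (c), let $\omega_O$ be the lowest positive frequency of sector O. We treat shallow lattices, deep lattices and the remaining depths in turn.

At $V_0=0$, each sector has the simple lowest frequency $\omega_0=\kappa\sqrt{\kappa^2+2g}$. Here $f$ is a sum of three plane waves and $h=\kappa^2f/\omega_0$. To first order, $\psi=1-u$ with $u=V_0(W-3)/(3\kappa^2+2g)$, so that
$$\delta L_-=3\kappa^2u,\qquad \delta L_+=(3\kappa^2-4g)u.$$
The mean of $W-3$ is $2$ in the O mode and $-1$ in the A mode. Equation (6) then gives
$$\omega_O-\omega_D=\frac{3\omega_0(3\kappa^2+g)}{(\kappa^2+2g)(3\kappa^2+2g)}V_0+O(V_0^2),$$
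which is positive for small $V_0$.

For a deep lattice put $\epsilon=V_0^{-1/4}$. A trial state of width $\epsilon$ shows that $\mu$ and each term of the energy are $O(\epsilon^{-2})$. In particular, $\int W\psi^2=O(\epsilon^2)$. Let $\chi$ be the Bloch sum at $\mathbf K$ of a fixed radial bump of radius below $1/2$ that equals one near an A site. By Eq. (5),
$$\langle\psi\chi,L_-\psi\chi\rangle=O(\epsilon^2),\qquad\langle\psi\chi,L_+\psi\chi\rangle=O(\epsilon^{-2}),$$
while $\|\psi\chi\|$ is bounded below. Taking $f=\psi\chi/\epsilon$ and $h=\epsilon\psi\chi$ in Eq. (6) gives $\omega_D=O(1)$.

Equation (6) also gives $\omega_O\ge\lambda$, where $\lambda$ is the lowest eigenvalue of $L_-$ in sector O. Suppose that $\lambda$ stays bounded along a sequence $\epsilon\to0$, with normalized eigenfunctions $f$. Choose a well $X$ whose Voronoi triangle carries at least half of $\|f\|^2$.

On the rescaled triangle, $\epsilon\psi(X+\epsilon y)$ and $\epsilon f(X+\epsilon y)$ have bounded $H^1$ norms and bounded second moments. Along a subsequence they converge, in $L^2$ and locally in every $L^p$ with $p<\infty$, to nonzero limits $\psi_\infty\ge0$ and $f_\infty$. Both limits are zero modes of
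$$-\nabla^2+c|y|^2+g\psi_\infty^2-\lim\epsilon^2\mu,\qquad c>0.$$
A nonnegative eigenfunction is the nondegenerate ground state, so $f_\infty\propto\psi_\infty$. This is impossible: the rotation about $X$ fixes $\psi_\infty$ but multiplies $f_\infty$ by $\tau^{\pm1}$. Hence $\omega_O\to\infty$, and $\omega_O>\omega_D$ for large $V_0$.

Finally, $\psi$ and $\mu$ are real analytic in $V_0\in\mathbb R$ by the implicit function theorem, since $L_+$ is positive definite on periodic functions orthogonal to $\psi$. The simple frequency $\omega_D$ is then analytic too. On sector O, the analytic family $1-\omega_D^2L_-^{-1}L_+^{-1}$ differs from the identity by a compact operator and is invertible for all large $V_0$. By the analytic Fredholm theorem, the depths at which it is not invertible have no finite accumulation point. Only finitely many of them can be positive. ∎

The cone (7) also survives weakly unequal beam intensities, by the argument used for the linear problem in Refs. [6,7]. The antiunitary symmetry $\Phi(x)\to\overline{\Phi(1-x)}$ remains, so the reduced $2\times2$ matrix can be taken real and symmetric. Its traceless part has two components, and their Jacobian in $\mathbf q$ is nonsingular because $v>0$. The implicit function theorem then gives a nearby conical crossing. Thus weak anisotropy moves and tilts the cone but opens no gap, even though Eq. (1) includes hopping of every range.

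*Condensate at $\mathbf k=\mathbf K$*—We now turn to Eq. (3). Let $\boldsymbol\delta_j$ lead from a B site to its three neighbors, and let $\mathbf K$ be a zero of $\phi(\mathbf k)=\sum_jt_je^{i\mathbf k\cdot\boldsymbol\delta_j}$. The numbers $w_j=t_je^{i\mathbf K\cdot\boldsymbol\delta_j}$ sum to zero and form a nondegenerate triangle.

Write the field as $\sqrt{n_0}\,e^{i\mathbf K\cdot\mathbf r-i\nu t}$ times $a$ on the A sites and $b$ on the B sites, where $\nu=Un_0$. Then
$$i\dot a=\nu(|a|^2-1)a-T^\dagger b,\qquad i\dot b=\nu(|b|^2-1)b-Ta, \tag{11}$$
with $(Ta)(\mathbf r)=\sum_jw_ja(\mathbf r+\boldsymbol\delta_j)$.

Both $T$ and $T^\dagger$ annihilate constants, so all occupied sites of a stationary Bloch state at $\mathbf K$ have the same density $n_0$. Up to a global phase and exchange of the sublattices, the only such states are the *balanced* states $(a,b)=(1,e^{i\vartheta})$ and the *polarized* state $(1,0)$. Polarized solutions are familiar from nonlinear Dirac models [10,11]. We call a state dynamically stable if all its Bogoliubov frequencies are real.

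**Theorem 2.** *Every balanced state is dynamically unstable. The polarized state is dynamically stable if and only if*
$$Un_0\ge4\max(t_1,t_2,t_3). \tag{12}$$

*Proof.* Absorb $\vartheta$ into the $w_j$, so that $b=\sigma\in\{0,1\}$. Put
$$\xi_j=e^{i\mathbf q\cdot\boldsymbol\delta_j},\qquad\phi_+=\sum_jw_j\xi_j,\qquad\phi_-=\sum_j\bar w_j\xi_j,$$
so that $|\phi_\pm|=|\phi(\mathbf K\pm\mathbf q)|$. Linearizing Eq. (11) gives
$$\begin{aligned}
\omega u_1&=\nu(u_1+v_1)-\bar\phi_+u_2,\\
-\omega v_1&=\nu(u_1+v_1)-\bar\phi_-v_2,\\
\omega u_2&=\nu[(2\sigma-1)u_2+\sigma v_2]-\phi_+u_1,\\
-\omega v_2&=\nu[(2\sigma-1)v_2+\sigma u_2]-\phi_-v_1.
\end{aligned} \tag{13}$$

For $\sigma=1$, set $\mathbf q=\epsilon\mathbf e$, $\omega=\sqrt\epsilon\,\omega'$, $u_l+v_l=\sqrt\epsilon\,s_l$ and $u_l-v_l=d_l$. As $\epsilon\to0$ the system tends to
$$\omega'd_l=2\nu s_l,\qquad\omega's_1=-\bar\alpha d_2,\qquad\omega's_2=-\alpha d_1,$$
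with $\alpha=i\,\mathbf e\cdot\sum_j(\operatorname{Re}w_j)\boldsymbol\delta_j$. Hence $\omega'^4=4\nu^2|\alpha|^2$. The numbers $\operatorname{Re}w_j$ have zero sum and are not all zero, so $\alpha\ne0$ for some direction $\mathbf e$. Two limiting roots are then imaginary, which recovers the instability of Ref. [4] for every relative phase.

For $\sigma=0$, put $p_\pm=|\phi_\pm|^2$ and $X=\nu^2-\omega^2$. The characteristic equation of Eq. (13) is $(X+p_+)(X+p_-)=\nu^2X$. With $S=|\phi_+|+|\phi_-|$ and $d=\big||\phi_+|-|\phi_-|\big|$, its solutions are
$$\omega^2=\tfrac12\Big[\nu^2+p_++p_-\pm\sqrt{(\nu^2-S^2)(\nu^2-d^2)}\Big]. \tag{14}$$
The radicand equals $(\nu^2-p_+-p_-)^2-4p_+p_-$. Whenever it is nonnegative, both values of $\omega^2$ are therefore nonnegative. So the mode $\mathbf q$ is unstable exactly when $d<\nu<S$.

To find the maximum of $S$, note that
$$S=\max_\theta\left|e^{i\theta}\phi_++e^{-i\theta}\phi_-\right|=\max_\theta\Big|2\sum_j\operatorname{Re}(e^{i\theta}w_j)\,\xi_j\Big|.$$
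As $\mathbf q$ varies, the phases $\xi_j$ take all values up to a common factor, so the three terms can be aligned. For three real numbers with zero sum, the sum of the moduli is twice the largest modulus. Therefore
$$\max_{\mathbf q}S=4\max_{\theta,j}|\operatorname{Re}(e^{i\theta}w_j)|=4\max_jt_j. \tag{15}$$
This proves stability under condition (12).

Now let $\nu<\max S$. Remove the finitely many zeros of $\phi_\pm$ from the Brillouin zone. What remains is connected, and $d<S$ there, so its closed subsets $\{S\le\nu\}$ and $\{d\ge\nu\}$ are disjoint. The first contains all small $\mathbf q$ but is not the whole set. By connectedness the two subsets cannot cover it, and some $\mathbf q$ has $d<\nu<S$. ∎

For the lattice of Ref. [4], at mean filling $n=n_0/2$, the threshold is $Un=2\max(1,\beta)$. The maximum in Eq. (15) is attained where the ratios of the $\xi_j$ are $\pm1$, at an M point. A long-wavelength Dirac theory therefore cannot determine it.

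The stable state carries a direct signature of the cone. At small $q$, the lower branch of Eq. (14) is
$$\omega=\sqrt2\,|\phi(\mathbf K+\mathbf q)|+O(q^2).$$
In every direction the sound velocity is $\sqrt2$ times the bare Dirac velocity, independently of $U$.

*NNN hopping and nonlinear stability*—Add a hopping amplitude $\gamma t_it_j$ between sites joined by two consecutive bonds of types $i\neq j$. This covers the isotropic lattice, and is the case $\lambda=\beta$ of Ref. [4]. Up to a constant energy shift, it adds $-\gamma T^\dagger Ta$ and $-\gamma TT^\dagger b$ to the two equations (11). The polarized state remains stationary.

Let $\eta=\gamma\nu$. On a finite lattice with $a$ and $b$ periodic, define
$$r=\nu(|a|^2-1),\qquad z=\nu b,\qquad D=\|r\|^2+\|z\|^2+\|Ta\|^2,$$
with $\ell^2$ norms. The three terms measure the density fluctuation, the population of the empty sublattice and the distortion of the Bloch phase pattern. All vanish in the polarized state.

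**Theorem 3.** *(a) If $\eta>1$, the polarized state is dynamically unstable at long wavelengths.*

*(b) For each $\eta<1$, including $\eta=0$, there are constants $\nu_0,c,C>0$, depending only on $\eta$ and the $t_j$, with the following property. For $\nu\ge\nu_0$ and any lattice size, every solution of the nonlinear equations with $D(0)\le1$ obeys*
$$D(t)\le C\,D(0)\qquad\text{for }|t|\le e^{c\nu}. \tag{16}$$

*Proof.* (a) Eliminating $u_2$ and $v_2$ now gives
$$\prod_\pm\Big(\nu\mp\omega-\gamma p_\pm+\frac{p_\pm}{\nu+\gamma p_\pm\pm\omega}\Big)=\nu^2.$$
For $\omega=O(q)$ this reads $\omega^2=(1-\eta)(p_++p_-)+O(q^3)$, which has nonreal roots when $\eta>1$.

(b) All constants below are independent of $\nu$ and of the lattice size. The conserved energy, multiplied by $\nu$, is
$$\mathcal H=\tfrac12\|r\|^2+(1-\eta)\|Ta\|^2-\|z+Ta\|^2+\nu^{-2}\Big(\tfrac12\sum|z|^4-\eta\|T^\dagger z\|^2\Big). \tag{17}$$
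Its third term is negative, so energy conservation alone does not bound $D$. We show that this term is almost conserved by itself.

Make the unitary, and hence canonical, substitution
$$a=\Big(1+\frac{T^\dagger T}{\nu^2}\Big)^{-1/2}\Big(a'+\frac{T^\dagger b'}\nu\Big),\qquad b=\Big(1+\frac{TT^\dagger}{\nu^2}\Big)^{-1/2}\Big(b'-\frac{Ta'}\nu\Big),$$
and define $r',z',D'$ from $a',b'$ as before. Then
$$z+Ta=(1+TT^\dagger/\nu^2)^{1/2}z',\qquad a-a'=\nu^{-2}(M_1Ta'+M_2z'),$$
with uniformly bounded operators $M_1,M_2$.

Suppose $r',z',Ta'$ have norms $O(\delta)$, with $\delta=O(1)$. Then $r-r'=O(\delta/\nu)$ and $Ta-Ta'=O(\delta/\nu^2)$. The inverse substitution has the same form with $T\to-T$, so $D$ and $D'$ agree up to constant factors when either is $O(1)$. Equation (17) becomes
$$\mathcal H=-I+E+R,\qquad I=\|z'\|^2,\qquad E=\tfrac12\|r'\|^2+(1-\eta)\|Ta'\|^2, \tag{18}$$
with $R=O(\delta^2/\nu)$. Writing $a'=\sqrt{1+r'/\nu}\,e^{-i\theta}$, the equations of motion are
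$$\dot\theta=\frac{\partial\mathcal H}{\partial r'},\qquad\dot r'=-\frac{\partial\mathcal H}{\partial\theta},\qquad i\dot z'=\nu\frac{\partial\mathcal H}{\partial\bar z'}. \tag{19}$$
In particular, $-I$ generates a rigid rotation of $z'$ with period $2\pi/\nu$.

Let $\delta^2=D'(0)$. We may assume $\delta>0$, since otherwise the solution is stationary. Let $e_-$ and $e_+$ be the smaller and the larger of $\tfrac12$ and $1-\eta$, and put $L=3+(e_++1)/e_-$. Let $\mathcal S$ be the real set $\{D'\le L\delta^2\}$. Let $\mathcal S_\rho$ be its complex $\ell^2$ neighborhood of radius $\rho$ in the variables $(\theta,r',z',\bar z')$, with $\bar z'$ treated as independent. The rotation of $z'$ acts isometrically on these sets.

On $\mathcal S_\delta$ the functions $E$ and $R$ are analytic, and the estimates above still give $E=O(\delta^2)$ and $R=O(\delta^2/\nu)$. By Cauchy's inequality, the Hamiltonian vector field of $E+R$ is bounded by $M\delta$ on $\mathcal S_{\delta/2}$, for some constant $M$. The factor $\nu$ in Eq. (19) is harmless because $E$ does not depend on $z'$.

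We now average over the fast rotation, following Neishtadt [13] and Benettin, Galgani and Giorgilli [14]. Write $X_F$ for the vector field of $F$, and $\langle F\rangle$ for its average over the rotation. Suppose that after $n$ steps the Hamiltonian is $-I+Z_n+R_n$, where $Z_n$ is rotation invariant and
$$|X_{Z_n}|\le2(1-2^{-n})M\delta,\qquad|X_{R_n}|\le2^{-n}M\delta.$$
This holds initially with $Z_0=0$ and $R_0=E+R$.

Integration over one period solves $\{-I,G\}=\langle R_n\rangle-R_n$, with $|X_G|\le(2\pi/\nu)|X_{R_n}|$. Let $\varphi^s$ be the flow of $G$. Composition with $\varphi^1$ gives $Z_{n+1}=Z_n+\langle R_n\rangle$ and
$$R_{n+1}=\int_0^1\{Z_n+sR_n+(1-s)\langle R_n\rangle,\,G\}\circ\varphi^s\,ds.$$
Reduce the radius of the domain by $\varrho$. Provided $|X_G|$ is a small fixed fraction of $\varrho$, Cauchy's inequality for the commutator of vector fields and for the Jacobian of $\varphi^s$ yields
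$$|X_{R_{n+1}}|\le\frac{C_1M\delta}{\nu\varrho}\,|X_{R_n}|,$$
with an absolute constant $C_1$. Take $C_1$ large and $\varrho=2C_1M\delta/\nu$. Then the proviso holds, and each step halves the remainder.

We can make $n_*=\lfloor\nu/(8C_1M)\rfloor$ steps before the radius falls to $\delta/4$. The composite map is real and canonical, and moves points by at most $4\pi M\delta/\nu$. For large $\nu$ it therefore has an inverse on $\mathcal S$, by Cauchy's inequality and the contraction principle. In the new variables only $R_{n_*}$ changes $I$. As long as the orbit stays in $\mathcal S$,
$$|I(t)-I(0)|\le C_2\,\delta^2\left(\nu^{-1}+|t|\,2^{-n_*}\right).$$

For small $c$, large $\nu$ and $|t|\le e^{c\nu}$, both this bound and $|R(t)-R(0)|$ are at most $\delta^2/2$. Conservation of (18) then gives $E(t)\le(e_++1)\delta^2$, and also $I(t)\le2\delta^2$. Hence $D'(t)\le(L-1)\delta^2$, and the orbit cannot reach the boundary of $\mathcal S$ during this time. Since $D$ and $D'$ are comparable, Eq. (16) follows. ∎

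Equation (16) also preserves the local momentum of the condensate. When $D$ is small, the three terms of $Ta$ at each B site form an almost closed triangle with sides close to $t_j$. This triangle cannot pass continuously to its mirror image. Relative phases of neighboring A sites that start near those of $e^{i\mathbf K\cdot\mathbf r}$ therefore stay near them.

To summarize, the lowest Bogoliubov doublet of the $\mathbf k=0$ condensate has nonzero Dirac velocity for every honeycomb potential and every repulsive interaction. A condensate at the Dirac point can itself be stable, and with nearest-neighbor hopping this happens exactly when it is sublattice polarized and $Un_0\ge4\max_jt_j$. At strong interaction it survives for exponentially long times if $\gamma Un_0<1$, and it is unstable if $\gamma Un_0>1$.

All three theorems are mean-field results. We have not shown that the finite exceptional set in Theorem 1(c) is empty. Theorems 2 and 3 concern the lattice model, and Eq. (16) covers perturbations of bounded total size rather than nonzero temperature.

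---

[1] A. H. Castro Neto *et al.*, Rev. Mod. Phys. **81**, 109 (2009).

[2] O. Peleg *et al.*, Phys. Rev. Lett. **98**, 103901 (2007).

[3] L. Tarruell *et al.*, Nature **483**, 302 (2012).

[4] Z. Yan, X. Yang and S. Wan, arXiv:1302.1082.

[5] P. S. Kumar, I. F. Herbut and R. Ganesh, arXiv:2001.02694.

[6] C. L. Fefferman and M. I. Weinstein, J. Amer. Math. Soc. **25**, 1169 (2012).

[7] G. Berkolaiko and A. Comech, arXiv:1412.8096.

[8] O. Bahat-Treidel, O. Peleg, M. Segev and H. Buljan, Phys. Rev. A **82**, 013830 (2010).

[9] Z. Chen and B. Wu, Phys. Rev. Lett. **107**, 065301 (2011).

[10] R. W. Bomantara, W. Zhao, L. Zhou and J. Gong, Phys. Rev. B **96**, 121406(R) (2017).

[11] L. H. Haddad and L. D. Carr, arXiv:1006.3893.

[12] L. H. Haddad, K. M. O'Hara and L. D. Carr, arXiv:1210.2114.

[13] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[14] G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. **113**, 87 (1987).
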